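\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathrm W}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\Law}{\mathcal L}

\title{The method of moments beyond the second Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The law of a Gaussian polynomial of degree three is in general not determined by its moments. We prove that it is nevertheless determined by them among all Gaussian polynomials, in any finite or infinite number of variables. Consequently, a sequence in a finite sum of Wiener chaoses, of any order, converges in law to a target of degree at most three if and only if its cumulants converge to those of the target. This follows from a dimension-free bound on the 2-Wasserstein distance between cubic polynomials in terms of their moments. The bound allows random coefficients, and in that class degree three is the exact threshold: we construct a counterexample in degree four. We also prove that Hermite processes of every order are determined by their joint moments among all processes.
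\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks whether moments control the Wasserstein-2 distance (Definition~\ref{def:W}) between two polynomials in a possibly infinite family of Gaussian variables. Let $X$ be an isonormal process over an infinite-dimensional separable Hilbert space. We write $I_d$ for the multiple Wiener--It\^o integral of order $d$, and $\cW_{\le p}$ for the sum of the Wiener chaoses of orders $0,\dots,p$. Our random variables are of the following kind.

\medskip
\noindent\textbf{Assumption $(\mathrm A_p)$.} We have
\[
F=\sum_{d=0}^pI_d(f_d),\qquad \sum_{d=0}^pd!\,\|f_d\|^2\le1 .
\]
The symmetric kernels $f_0,\dots,f_p$ may be random, provided that they are independent of $X$ and that the bound holds almost surely.
\medskip

Deterministic kernels give the unit ball of $\cW_{\le p}$, which is the case of main interest.

For $p\le2$ these variables have exponential moments, so their cumulants characterize their laws. Cumulant criteria for convergence on Wiener space rest on this fact, and it fails from $p=3$ on. Berg \cite{Berg} showed that the cube of a normal variable shares its moments with other laws, and Slud \cite{Slud} extended this to large classes of Gaussian polynomials. A limit theorem on Wiener chaos, however, only has to exclude those other laws that are themselves limits of Gaussian polynomials. We show that for cubic targets there are none.

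Consider the discrepancy
\begin{equation}\label{eq:Delta}
\Delta(F,G)=\sum_{k\ge1}\frac{|\E F^k-\E G^k|}{(k!)^2}.
\end{equation}
Our main result (Theorem~\ref{thm:main}, with Proposition~\ref{prop:lower}) is that under $(\mathrm A_3)$
\begin{equation}\label{eq:intro}
\frac1C\,\Delta(F,G)\le \W_2(F,G)\le\frac{C}{\log\log\big(16+1/\Delta(F,G)\big)},
\end{equation}
where $C$ is an absolute constant. In particular, equal moments force equal laws, and agreement of the first $M$ moments gives $\W_2(F,G)\le C/\log M$. No condition of rank, homogeneity or non-degeneracy is imposed.

The strategy is as follows. Equality of moments only shows that the two characteristic functions differ by $O(e^{-c/t^2})$ near the origin. This forces them to coincide if they have bounded analytic extensions near the origin to a sector of half-angle larger than $\pi/4$. In dimension $n$ the natural way to get such an extension is to rotate all coordinates in the complex plane, at a cost exponential in $n$. Instead we write the Gaussian vector as $Y+H$, where $H$ is an adapted drift with Gaussian tails, and the polynomial and its first two derivatives are bounded at $Y$. Only $H$ is rotated. Because $H$ is adapted, Girsanov's theorem does this without a Jacobian, and the dimension does not appear.

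The principal consequence is a method of moments (Theorem~\ref{thm:mom}). For every $p$, every sequence $F_n\in\cW_{\le p}$ and every $F_\infty\in\cW_{\le3}$,
\[
F_n\to F_\infty\text{ in law}\quad\Longleftrightarrow\quad\kappa_k(F_n)\to\kappa_k(F_\infty)\text{ for all }k\ge1,
\]
where $\kappa_k$ is the $k$th cumulant. The same holds for vectors. Admissible targets include $N^3$ and $N_1N_2N_3$ for independent standard normal variables, the product of a normal and an independent Rosenblatt variable, and every element of the third chaos. For $p=3$ no target has to be identified: a sequence converges in law exactly when each of its cumulants converges.

Degree three cannot be improved in \eqref{eq:intro}. In Theorem~\ref{thm:four} we construct two variables satisfying $(\mathrm A_4)$ with the same moments and different laws. Their kernels are random. We do not settle whether two elements of $\cW_{\le p}$, $p\ge4$, with deterministic kernels and equal moments must have the same law.

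Section~\ref{sec:appl} treats independence, homogeneous sums and Hermite processes. For the last of these a separate argument reaches every order (Theorem~\ref{thm:hermite}). If the joint moments of an arbitrary sequence of processes converge to those of a Hermite process, then so do the finite-dimensional distributions.

\medskip
We now place these results in the literature. Cumulant criteria on Wiener chaos were obtained for the normal law by Nualart and Peccati \cite{NuP}, and for the Gamma law by Nourdin and Peccati \cite{NP}. Targets in the second chaos are treated by Nourdin and Poly \cite{NPo}, by Azmoodeh, Peccati and Poly \cite{APP}, and by Krein \cite{Krein}. Our starting point is the work of Arras, Azmoodeh, Poly and Swan \cite{AAPS}, who bound $\W_2$ from above and below by cumulant discrepancies inside the second chaos. Optimal variance-gamma rates in that setting are in \cite{AET}. All these targets have degree at most two, and so are determinate in the classical sense.

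In higher degree, Herry, Malicet and Poly \cite{HMP} proved that the set of laws of elements of $\cW_{\le p}$ is closed. Assaad \cite{As1} describes the limits arising from a single chaos. He also shows \cite{As2} that in a fixed dimension a polynomial is determined up to rotation by mixed moments of correlated copies, which carry more information than its law. The question whether ordinary moments identify the law of a polynomial goes back at least to a note of \`Eidlin \cite{Eid}. We have not been able to consult that note, and we claim no priority for uniqueness in a fixed finite dimension. Limit theorems require control that is uniform in the dimension, and to our knowledge \eqref{eq:intro} is the first such estimate beyond degree two.

Several tools are borrowed. Recovering a function from a divergent series through analyticity in a sector is Watson's principle, and combining it with complex scaling is standard in Borel summability \cite{GGS}. Our drift is twice F\"ollmer's drift (see \cite{Lehec}), and Lemma~\ref{lem:drift} is an adapted form of Maurey's concentration inequality \cite{Maurey}.

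\begin{definition}\label{def:W}
For square-integrable random vectors $F$ and $G$, $\W_2(F,G)$ is the infimum of $(\E|F'-G'|^2)^{1/2}$ over all couplings $(F',G')$ of their laws.
\end{definition}

We write $\Law(F)$ for the law of $F$ and $\phi_F(t)=\E e^{itF}$. The letters $c,C$ denote positive constants, absolute unless stated otherwise. Hypercontractivity \cite[Chapter 5]{Janson} gives $\|F\|_k\le(k-1)^{p/2}\|F\|_2$ for $F\in\cW_{\le p}$ and $k\ge2$. Conditioning on the kernels, we get under $(\mathrm A_p)$
\begin{equation}\label{eq:hyper}
\E|F|^k\le k^{pk/2},\qquad k\ge1 .
\end{equation}
In particular the series \eqref{eq:Delta} converges under $(\mathrm A_3)$.

\section{Wasserstein-2 distance between cubic polynomials}

\subsection{A general result on Brownian motion}

Let $B$ be a standard Brownian motion in $\R^n$, and let $\gamma_n$ be the law of $B_1$.

\begin{lem}\label{lem:drift}
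Let $K\subset\R^n$ be compact with $\gamma_n(K)>0$. There is a progressively measurable process $(h_s)_{0\le s<1}$ such that
\[
\E\exp\Big(\frac14\int_0^1|h_s|^2ds\Big)\le\frac1{\gamma_n(K)}
\qquad\text{and}\qquad
B_1-\int_0^1h_s\,ds\in K\quad\text{a.s.}
\]
\end{lem}

\begin{proof}
For $s<1$ put $V(s,x)=-\log\mathbb P(x+B_{1-s}\in K)$. This function is smooth and nonnegative, and the heat equation gives
\[
\partial_sV+\tfrac12\operatorname{Tr}\nabla^2V=\tfrac12|\nabla V|^2 .
\]
Moreover $\nabla V(s,x)=(x-m(s,x))/(1-s)$, where $m(s,x)$ is the barycentre of a probability measure on $K$. So $\nabla V$ has linear growth, locally uniformly in $s<1$. The equation
\[
dY_s=dB_s-h_s\,ds,\qquad h_s=2\nabla V(s,Y_s),\qquad Y_0=0,
\]
therefore has a strong solution on $[0,1)$. By It\^o's formula,
\[
d\Big(V(s,Y_s)+\frac14\int_0^s|h_r|^2dr\Big)=\nabla V\cdot dB_s+\Big(\frac12-2+1\Big)|\nabla V|^2ds .
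\]
Hence $\exp\big(V(s,Y_s)+\frac14\int_0^s|h_r|^2dr\big)$ is a positive local martingale started at $1/\gamma_n(K)$. As $s\uparrow1$ it converges almost surely to a finite limit, whose mean is at most $1/\gamma_n(K)$. Since $V\ge0$, this proves the first claim.

It follows that $Y_s$ converges to $Y_1=B_1-\int_0^1h_s\,ds$. On the event $\{Y_1\notin K\}$ we have $V(s,Y_s)\to\infty$, because $K$ is closed. This event is therefore null.
\end{proof}

\subsection{Analytic continuation of the characteristic function}

Put $b=1/400$ and
\[
\Omega=\{t\in\mathbb C\setminus\{0\}:\ |\arg t|<0.9,\ |\operatorname{Im}t|<b\}.
\]
Two features of this domain matter: it contains $(0,\infty)$, and $0.9>\pi/4$.

\begin{thm}\label{thm:sector}
If $F$ satisfies $(\mathrm A_3)$, then $\phi_F$ extends from $(0,\infty)$ to a holomorphic function on $\Omega$ that is bounded by $2$.
\end{thm}

\begin{proof}
The set of laws with this property is convex, and it is weakly closed by Vitali's theorem. A mixture of laws belongs to their closed convex hull. An element of $\cW_{\le3}$ is the $L^2$ limit of its conditional expectations given finitely many coordinates. We may therefore assume that $F=P(B_1)$, where $P$ is a real polynomial on $\R^n$ of degree at most three and $\int P^2d\gamma_n\le1$.

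\smallskip\noindent\emph{Step 1: decomposition.}
With Hilbert--Schmidt norms, the chaos expansion gives
\[
\int\big(P^2+|\nabla P|^2+\|\nabla^2P\|^2\big)\,d\gamma_n\le1+3+6=10 .
\]
By Markov's inequality there is a compact set $K$ with $\gamma_n(K)\ge1/2$ on which $|P|$, $|\nabla P|$ and $\|\nabla^2P\|$ are all at most $5$. Take $h$ from Lemma~\ref{lem:drift} and put
\[
H=\int_0^1h_s\,ds,\qquad Y=B_1-H,\qquad R^2=\int_0^1|h_s|^2ds,\qquad S=\int_0^1h_s\cdot dB_s .
\]
Then $Y\in K$, $|H|\le R$ and $\E e^{R^2/4}\le2$. Taylor's formula at $Y$ gives
\[
P(Y+aH)=c_0+c_1a+c_2a^2+c_3a^3,
\]
with real random coefficients that satisfy
\begin{equation}\label{eq:coef}
|c_0|+|c_1|+|c_2|\le5(1+R+R^2/2)\le8+5R^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: an identity for real dilations.}
Let
\[
D_a=\exp\big(-(a-1)S-\tfrac12(a-1)^2R^2\big).
\]
If $a$ is real and $|a-1|\le1/3$, Novikov's condition holds. By Girsanov's theorem, $Y+aH=B_1+(a-1)H$ then has law $\gamma_n$ under $D_a\,d\mathbb P$. Thus $\phi_F(t)=\E[e^{itP(Y+aH)}D_a]$ for all real $t$.

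Fix $\tau>0$ and choose $t=\tau e^z$ and $a=e^{-z/3}$. For real $z$ with $|z|<0.1$ we obtain
\begin{equation}\label{eq:key}
\phi_F(\tau e^z)=\E\Big[e^{i\tau c_3}\exp\Big(i\tau\big(c_2e^{z/3}+c_1e^{2z/3}+c_0e^z\big)\Big)D_{e^{-z/3}}\Big].
\end{equation}
The coefficient $c_3$, which \eqref{eq:coef} does not control, now appears only in a factor of modulus one that does not depend on $z$.

\smallskip\noindent\emph{Step 3: complex dilations.}
Let $z$ lie in the rectangle
\[
\mathcal R_\tau=\big\{|\operatorname{Re}z|<0.1,\ |\operatorname{Im}z|<\min(0.9,\,2b/\tau)\big\},
\]
and write $e^{-z/3}-1=\alpha+i\beta$. Then $|\alpha+i\beta|\le e^{1/30}|z|/3<1/3$. For $j=1,2,3$ we also have
\[
\tau|\operatorname{Im}e^{jz/3}|\le2\tau|\operatorname{Im}z|\le1/100 .
\]
By \eqref{eq:coef}, the modulus of the integrand in \eqref{eq:key} is at most
\begin{align*}
&\exp\Big(\frac{8+5R^2}{100}-\alpha S-\frac{\alpha^2-\beta^2}2R^2\Big)\\
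&\qquad=e^{0.08}\;e^{-\alpha S-\alpha^2R^2}\;\exp\Big(\Big(\frac{\alpha^2+\beta^2}2+\frac1{20}\Big)R^2\Big).
\end{align*}
The supermartingale property gives $\E e^{-2\alpha S-2\alpha^2R^2}\le1$. Also $\alpha^2+\beta^2+\frac1{10}<\frac14$. By the Cauchy--Schwarz inequality, the expected modulus is at most $e^{0.08}\sqrt2<2$.

The integrand is holomorphic in $z$. By the mean value inequality and Fubini's theorem, its supremum over any compact subset of $\mathcal R_\tau$ is integrable. So the right side of \eqref{eq:key} is holomorphic on $\mathcal R_\tau$ and bounded by $2$.

\smallskip\noindent\emph{Step 4: gluing.}
We have extended $w\mapsto\phi_F(e^w)$ to each rectangle $\log\tau+\mathcal R_\tau$. If two of these rectangles meet, their intersection is connected and contains a real interval, so the extensions agree there. Finally, let $t=\tau e^{i\theta}\in\Omega$. Then $|\theta|<0.9$ and $\tau|\theta|\le\frac\pi2|\operatorname{Im}t|<2b$, so $i\theta\in\mathcal R_\tau$.
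\end{proof}

\subsection{An upper bound in terms of moments}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $F$ and $G$ satisfying $(\mathrm A_3)$,
\[
\W_2(F,G)\le\frac C{\log\log\big(16+1/\Delta(F,G)\big)},
\]
the right side being $0$ when $\Delta(F,G)=0$. In particular:
\begin{enumerate}
\item[(a)] if the first $M\ge2$ moments of $F$ and $G$ agree, then $\W_2(F,G)\le C/\log M$;
\item[(b)] two elements of $\cW_{\le3}$ with the same moments have the same law.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\Delta=\Delta(F,G)$. Since $\W_2(F,G)\le2$, it is enough to prove, for all large integers $M$, that
\begin{equation}\label{eq:goal}
\Delta\le e^{-M^2}\quad\Longrightarrow\quad\W_2(F,G)\le C/\log M .
\end{equation}
Let $f=(\phi_F-\phi_G)/4$. By Theorem~\ref{thm:sector}, $f$ is holomorphic on $\Omega$ and $|f|\le1$ there.

\smallskip\noindent\emph{Step 1: small frequencies.}
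Put $t_M=e^{-2}M^{-1/2}$. We use Taylor's formula, \eqref{eq:hyper} and $(M/e)^M\le M!\le e^{M^2-M}$. For $0\le t\le t_M$ they give
\[
4|f(t)|\le M!\,\Delta+2\big(et\sqrt M\big)^M\le3e^{-M}.
\]

\smallskip\noindent\emph{Step 2: propagation.}
Let $\sigma=1.8/\pi$. For $\operatorname{Re}\zeta>0$ define
\[
t(\zeta)=b\operatorname{arcsinh}(\zeta^\sigma)=b(x+iy),\qquad x>0,\quad|y|<\pi/2 .
\]
Since $|\arg\sinh(x+iy)|<0.9$, we have $|\tan y|/\tanh x<\tan0.9$. This implies both $|y|<0.9$ and $|y|/x<\tan0.9$, so $t(\zeta)\in\Omega$.

Thus $f(t(\zeta))$ is holomorphic and bounded by $1$ in the right half-plane. By Step 1 it is bounded by $e^{-M}$ on $(0,\zeta_M]$, where
\[
\zeta_M=\sinh(t_M/b)^{1/\sigma}\ge cM^{-\pi/3.6}\ge cM^{-7/8}.
\]
The map $\zeta\mapsto\sqrt{\zeta^2-\zeta_M^2}$ sends the half-plane slit along $(0,\zeta_M]$ onto the half-plane, and the slit onto $[-i\zeta_M,i\zeta_M]$. Seen from a real point $\zeta>\zeta_M$, the slit therefore has harmonic measure
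\[
\frac2\pi\arcsin\frac{\zeta_M}\zeta\ge\frac{2\zeta_M}{\pi\zeta}.
\]
A point $t>0$ corresponds to $\zeta=\sinh(t/b)^{1/\sigma}\le e^{C_1t}$, with $C_1=1/(b\sigma)$. The two-constants theorem and the symmetry $f(-t)=\overline{f(t)}$ give
\[
|f(t)|\le\exp\big(-cM^{1/8}e^{-C_1|t|}\big),\qquad t\in\R .
\]
The power of $M$ is positive precisely because the half-angle of $\Omega$ exceeds $\pi/4$. With $T=(\log M)/(16C_1)$ we get $|f|\le\exp(-cM^{1/16})$ on $[-T,T]$.

\smallskip\noindent\emph{Step 3: smoothing.}
Let $\xi$ be independent of $F$ and $G$, with density proportional to $(\sin(x/8)/x)^8$. It has a finite fourth moment, and $\phi_\xi$ vanishes outside $[-1,1]$. Let $u$ and $v$ be the densities of $F+\xi/T$ and $G+\xi/T$. Fourier inversion gives
\[
\|u-v\|_\infty\le\eta:=CT\exp(-cM^{1/16}).
\]
For $T\ge1$ the fourth moments of $u$ and $v$ are bounded by an absolute constant. Splitting at $|x|=\eta^{-1/5}$ yields $\int x^2|u-v|\,dx\le C\eta^{2/5}$. By \cite[Theorem 6.15]{Villani}, the squared $\W_2$ distance between these two laws is at most $2\int x^2|u-v|\,dx$. Therefore
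\[
\W_2(F,G)\le2\|\xi\|_2/T+C\eta^{1/5}\le C/\log M,
\]
which proves \eqref{eq:goal}.

In case (a), \eqref{eq:hyper} gives $\Delta\le\sum_{k>M}2k^{3k/2}/(k!)^2\le Ce^{-M}$. For (b), divide both variables by a common constant so that $(\mathrm A_3)$ holds.
\end{proof}

\subsection{A lower bound on the 2-Wasserstein distance}

\begin{prop}\label{prop:lower}
If $F$ and $G$ satisfy $(\mathrm A_3)$, then $\Delta(F,G)\le C\,\W_2(F,G)$.
\end{prop}

\begin{proof}
Apply $|x^k-y^k|\le k|x-y|(|x|^{k-1}+|y|^{k-1})$ to an optimal coupling. The Cauchy--Schwarz inequality and \eqref{eq:hyper} give
\[
|\E F^k-\E G^k|\le2k(2k)^{3k/2}\,\W_2(F,G).
\]
The series $\sum_kk(2k)^{3k/2}/(k!)^2$ converges.
\end{proof}

So $\Delta$ and $\W_2$ are uniformly equivalent metrics on the laws satisfying $(\mathrm A_3)$. We do not know whether the modulus in Theorem~\ref{thm:main} is optimal.

\begin{rem}
No finite truncation of \eqref{eq:Delta} can serve for all targets, even in the second chaos. Indeed, $M+1$ distinct nonzero eigenvalues can be moved along a curve on which their first $M$ power sums stay constant.
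\end{rem}

\subsection{Specializing to sequences of arbitrary order}

We use the following theorem of Herry, Malicet and Poly \cite[Theorem 1.2]{HMP}: \emph{every limit in law of a sequence in $\cW_{\le p}$ is the law of an element of $\cW_{\le p}$.}

\begin{thm}\label{thm:mom}
Let $p\ge1$, and let $F_n$ be random vectors in $\R^m$ with coordinates in $\cW_{\le p}$.
\begin{enumerate}
\item[(a)] Suppose that all mixed moments of $F_n$ converge and that
\begin{equation}\label{eq:growth}
\lim_n\big(\E|F_n|^{2k}\big)^{1/(2k)}=o(k^2)\qquad(k\to\infty).
\end{equation}
Then $F_n$ converges in law. If $p\le3$, condition \eqref{eq:growth} is automatic.
\item[(b)] Let $F_\infty$ have coordinates in $\cW_{\le3}$. The following are equivalent:
\begin{enumerate}
\item[(i)] all mixed moments, or equivalently all joint cumulants, of $F_n$ converge to those of $F_\infty$;
\item[(ii)] $F_n\to F_\infty$ in law;
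\item[(iii)] $\W_2(F_n,F_\infty)\to0$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
We first recall why moments detect the degree. Let $G=\sum_{d\le r}I_d(g_d)$ have deterministic kernels, with $g_r\ne0$. By polarization there is a unit vector $e$ with $\langle g_r,e^{\otimes r}\rangle\ne0$. H\"older's inequality gives
\[
\Big|\sum_{d\le r}s^d\langle g_d,e^{\otimes d}\rangle\Big|
=\Big|\E\big[G\exp(sX(e)-s^2/2)\big]\Big|
\le\|G\|_{2k}\exp\Big(\frac{s^2}{2(2k-1)}\Big).
\]
Taking $s=\sqrt k$ shows that $\liminf_kk^{-r/2}\|G\|_{2k}>0$. Hence $\|G\|_{2k}=o(k^2)$ forces $r\le3$.

(a) The sequence is tight. By uniform integrability, every subsequential limit $G$ has the limiting moments. Fix $\lambda\in\R^m$. By the theorem quoted above, $\lambda\cdot G$ has the law of an element of $\cW_{\le p}$. By \eqref{eq:growth} this element belongs to $\cW_{\le3}$. Theorem~\ref{thm:main}(b) shows that its law does not depend on the subsequence, and the Cram\'er--Wold theorem concludes. For $p\le3$, hypercontractivity gives \eqref{eq:growth}.

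(b) Under (i), condition \eqref{eq:growth} holds, and the same argument gives $\Law(\lambda\cdot G)=\Law(\lambda\cdot F_\infty)$. This proves (ii). Conversely, hypercontractivity and the Paley--Zygmund inequality show that a tight sequence in $\cW_{\le p}$ is bounded in $L^2$, hence in every $L^k$. So (ii) implies (i) and (iii). Finally, (iii) implies (ii).
\end{proof}

\begin{rem}
When $m=1$ and the limit is not constant, the convergence also holds in total variation, by \cite{NPo2}.
\end{rem}

\subsection{Comparison with degree four}

\begin{thm}\label{thm:four}
There exist $F$ and $G$ satisfying $(\mathrm A_4)$ such that $\E F^k=\E G^k$ for every $k$ and $\Law(F)\ne\Law(G)$.
\end{thm}

For a finite signed measure $\nu$ on $\R$, consider all representations
\[
\nu=\int\Law(F)\,\mathfrak m(dF),
\]
where $\mathfrak m$ is a finite signed Borel measure on the ball $\{F\in\cW_{\le4}:\|F\|_2\le7\}$. Let $\|\nu\|_*\in[0,\infty]$ be the infimum of the total variation of such $\mathfrak m$. This quantity is countably subadditive, and it is invariant under reflection of $\R$.

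We shall show that a smooth bump near $y$ has $\|\cdot\|_*$ at most $\exp(Cy^{2/3}\log y)$. That is small enough to assemble a nonzero function whose moments all vanish.

Fix a smooth function $\chi$ supported in $[-1,1]$ such that
\[
\sum_{j\in\mathbb Z}\chi(\cdot-j)=1,\qquad\|\chi^{(k)}\|_\infty\le C^{k+1}(k!)^2 .
\]
For instance, convolve $\mathbf 1_{[-1/2,1/2]}$ with the probability density proportional to $e^{-1/(1-4x^2)}$ on $(-1/2,1/2)$. Let $\cE=(N_1^2+N_2^2)/2\in\cW_{\le2}$, a standard exponential variable. For $0<\varepsilon\le1$ and $u\in C_c^\infty(\R)$ put
\[
\nu_\varepsilon[u]=\int_\R\Law(v\cE-\varepsilon\cE^2)\,u(v)\,dv .
\]
The coefficient $v$ may be large. The first lemma replaces it by an element of $\cW_{\le2}$ of bounded norm.

\begin{lem}\label{lem:wall}
If $u$ is supported in $[-J,J]$, where $J\ge2$ is an integer, then
\[
\|\nu_\varepsilon[u]\|_*\le e^{CJ^2\log J}\max_{k\le J^2}\|u^{(k)}\|_\infty .
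\]
\end{lem}

\begin{proof}
Write $u=\sum_{|j|\le J}u_j$ with $u_j=u\,\chi(\cdot-j)$. For $j\ne0$, let $\Gamma_j\in\cW_{\le2}$ be a sum of $j^2$ independent copies of $\cE$, independent of $\cE$. The variable $Z_j=j-\Gamma_j/j$ is centred with variance one, and
\[
\phi_{Z_j}(t)=e^{itj}(1+it/j)^{-j^2}.
\]
Let $w_j(x)=\big[(1-j^{-1}\partial)^{j^2}u_j\big](x+j)$, which is supported in $[-1,1]$. Taking Fourier transforms shows that $u_j=\Law(Z_j)*w_j$. With $Z_0=0$ and $w_0=u_0$, we obtain
\[
\nu_\varepsilon[u]=\sum_{|j|\le J}\int_{-1}^1\Law\big((Z_j+x)\cE-\varepsilon\cE^2\big)\,w_j(x)\,dx .
\]
These variables lie in $\cW_{\le4}$ and have $L^2$ norm at most $2+\sqrt{24}<7$. Leibniz's rule and the bounds on $\chi$ give the required estimate on $\sum_j\|w_j\|_{L^1}$.
\end{proof}

\begin{lem}\label{lem:abel}
Let $\rho\in C_c^\infty((0,\infty))$, and define
\[
g(y)=-\frac1\pi\int_0^\infty\rho'(y+z)\,\frac{\cos\sqrt{z/\varepsilon}}{\sqrt z}\,dz,
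\qquad
u(v)=\frac v{2\sqrt\varepsilon}\,e^{v/(2\varepsilon)}\,g\Big(\frac{v^2}{4\varepsilon}\Big).
\]
Then $u\in C_c^\infty(\R)$ and $\nu_\varepsilon[u](dy)=\rho(y)\,dy$.
\end{lem}

\begin{proof}
The function $g$ is smooth and vanishes to the right of the support of $\rho$, so $u\in C_c^\infty(\R)$. Let $\psi$ be bounded and measurable. Put $s=v^2/(4\varepsilon)$ and $x=r-v/(2\varepsilon)$, so that $vr-\varepsilon r^2=s-\varepsilon x^2$. Integrating against the density $e^{-r}$ of $\cE$ gives
\[
\int\psi\,d\nu_\varepsilon[u]=\int_\R\frac v{2\sqrt\varepsilon}\,g(s)\int_{-v/(2\varepsilon)}^\infty\psi(s-\varepsilon x^2)e^{-x}\,dx\,dv .
\]
The contributions of $v$ and $-v$ cancel on $x>|v|/(2\varepsilon)$. What remains is
\[
\sqrt\varepsilon\int_0^\infty g(s)\int_{\varepsilon x^2<s}\psi(s-\varepsilon x^2)e^{-x}\,dx\,ds
=\int_0^\infty\psi(y)\int_0^\infty g(y+z)\frac{\cosh\sqrt{z/\varepsilon}}{\sqrt z}\,dz\,dy .
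\]
The kernels $z^{-1/2}\cosh\sqrt{z/\varepsilon}$ and $z^{-1/2}\cos\sqrt{z/\varepsilon}$ have Laplace transforms $\sqrt{\pi/\lambda}\,e^{\pm1/(4\varepsilon\lambda)}$. Their convolution is therefore the constant $\pi$. The last inner integral thus equals $-\int_0^\infty\rho'(y+z)\,dz=\rho(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The function $\exp(-(1-iy)^{3/4})$ is holomorphic on $\operatorname{Im}y>-1$. Its modulus there is at most $\exp(-\cos(3\pi/8)|1-iy|^{3/4})$. Let $\rho$ be its real part on $\R$, so that $\rho(0)\ne0$. Closing the contour in the upper half-plane gives
\begin{equation}\label{eq:annih}
\int_\R y^k\rho(y)\,dy=0,\qquad k\ge0 .
\end{equation}
Put $\rho_l=\rho\,\chi(\cdot-l)$ for $l\in\mathbb Z$. Cauchy's estimates give
\[
\|\rho_l^{(k)}\|_\infty\le C^{k+1}(k!)^2e^{-c|l|^{3/4}}.
\]

For $l\ge2$, apply Lemma~\ref{lem:abel} to $\rho_l$ with $\varepsilon=l^{-1/3}$. The resulting function $u$ vanishes unless $v^2\le4\varepsilon(l+1)$. It is therefore supported in $[-J,J]$, with $J=\lceil3l^{1/3}\rceil$. By induction, $u^{(k)}$ is a linear combination of the functions
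\[
v^\alpha\,\varepsilon^{-\beta}\,e^{v/(2\varepsilon)}\,g^{(i)}\big(v^2/(4\varepsilon)\big),\qquad0\le\alpha,\beta\le k+1,\quad0\le i\le k,
\]
and the absolute values of the coefficients sum to at most $(k+2)^k$. On $[-J,J]$ we have $e^{v/(2\varepsilon)}\le e^{Cl^{2/3}}$. On $[0,\infty)$ we have $|g^{(i)}|\le\sqrt{l+1}\,\|\rho_l^{(i+1)}\|_\infty$. Since $J^2\le Cl^{2/3}$, Lemma~\ref{lem:wall} yields
\[
\|\rho_l(y)\,dy\|_*\le\exp\big(Cl^{2/3}\log l-cl^{3/4}\big).
\]
By reflection the same bound holds for $l\le-2$, with $|l|$ in place of $l$. For $|l|\le1$, the measure $\rho_l(y)\,dy$ is a signed mixture of constants in $[-2,2]$.

These bounds are summable, so $\rho(y)\,dy=\int\Law(F)\,\mathfrak m(dF)$ for some finite nonzero $\mathfrak m$. By \eqref{eq:annih} with $k=0$, the positive and negative parts of $\mathfrak m$ have the same mass. Normalize them to probability measures, draw kernels from each independently of $X$, and divide by $7$. The two resulting variables satisfy $(\mathrm A_4)$. Their laws differ because $\rho\ne0$, and their moments agree by \eqref{eq:annih}.
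\end{proof}

Thus any proof of uniqueness for deterministic kernels of degree four would have to use a property that is lost on taking mixtures.

\section{Applications}\label{sec:appl}

\subsection{Independence and symmetry}

\begin{cor}
Let $F,G\in\cW_{\le3}$.
\begin{enumerate}
\item[(a)] If $\E[F^kG^l]=\E F^k\,\E G^l$ for all $k,l\ge1$, then $F$ and $G$ are independent.
\item[(b)] If all odd moments of $F$ vanish, then the law of $F$ is symmetric.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $G'$ be a copy of $G$ built on an independent isonormal process. Apply Theorem~\ref{thm:main}(b) to $sF+tG$ and $sF+tG'$ for all real $s,t$. For (b), apply it to $F$ and $-F$.
\end{proof}

When each variable lies in a single chaos, (a) is known and $k=l=2$ suffices; see \cite{NR}. Here both variables may mix several orders.

\subsection{Homogeneous sums}

Let $(W_i)$ be i.i.d., centred, of unit variance and with moments of all orders. Let $Q_n(x)=\sum_{1\le|S|\le p}c_{n,S}\prod_{i\in S}x_i$ be polynomials such that
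\[
\sum_Sc_{n,S}^2=1,\qquad\max_i\sum_{S\ni i}c_{n,S}^2\longrightarrow0 .
\]

\begin{cor}
If all moments of $Q_n(W)$ converge to those of some $F_\infty\in\cW_{\le3}$, then $Q_n(W)\to F_\infty$ in law.
\end{cor}

\begin{proof}
The sequence is tight, and every subsequential limit has the moments of $F_\infty$. Let $N=(N_i)$ be i.i.d.\ standard normal. By the invariance principle \cite[Theorem 2.1]{MOO}, the Kolmogorov distance between $Q_n(W)$ and $Q_n(N)\in\cW_{\le p}$ tends to zero. Along a convergent subsequence, $Q_n(N)$ therefore has the same limit. By \eqref{eq:hyper} its moments converge to those of $F_\infty$. Theorem~\ref{thm:mom}(b) identifies the limit.
\end{proof}

\subsection{Hermite processes of arbitrary order}

Fix $q\ge1$ and $0<D<1/q$, and let $X$ be isonormal over $L^2(\R)$. Put $g_x(y)=c_D(x-y)_+^{-(1+D)/2}$, with $c_D>0$ chosen so that $\int g_xg_{x'}=|x-x'|^{-D}$. For $1\le d\le q$ define
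\[
Z_d(t)=I_d\Big(\int_0^tg_x^{\otimes d}\,dx\Big),\qquad t\ge0 .
\]
Up to normalization, $Z_q$ is the Hermite process of order $q$ and Hurst index $1-qD/2$. The process $Z_1$ is a fractional Brownian motion and $Z_2$ is a Rosenblatt process. By scaling,
\begin{equation}\label{eq:scale}
\big(n^{1-dD/2}Z_d(t/n)\big)_{d,t}\ \overset{\text{law}}=\ \big(Z_d(t)\big)_{d,t}.
\end{equation}

In the next theorem the competing processes need not belong to any chaos.

\begin{thm}\label{thm:hermite}
Any real process on $[0,\infty)$ with the same joint moments as $Z_q$ has the same finite-dimensional distributions as $Z_q$. If all joint moments of a sequence of processes converge to those of $Z_q$, then the sequence converges to $Z_q$ in finite-dimensional distributions.
\end{thm}

Let $r=1$ if $q$ is odd and $r=2$ if $q$ is even. The idea is that each of $Z_q$ and $Z_r$ is a limit of polynomials in the other, and that $Z_r$ is determinate. Limits leading from $Z_q$ down to $Z_r$ are known \cite{CTV,GNNS}, and recovering one Wick power from another is an old theme in field theory \cite{LS}. We prove both directions together.

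\begin{lem}\label{lem:reproduce}
Let $(d,e)$ be $(q,r)$ or $(r,q)$. There is a polynomial $P$ such that, for every $t\ge0$,
\[
n^{eD/2-1}\sum_{0\le i<\lfloor nt\rfloor}P\Big(n^{1-dD/2}\big(Z_d(\tfrac{i+1}n)-Z_d(\tfrac in)\big)\Big)\longrightarrow Z_e(t)
\]
in every $L^k$, $k<\infty$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $q$, $D$ and $P$. Put $\zeta_{d,i}=Z_d(i+1)-Z_d(i)$. For any polynomial $P$, the product formula gives
\[
P(\zeta_{d,i})=\sum_lU_{l,i},\qquad
U_{l,i}=I_l\Big(\int g_{x_1+i}\otimes\dots\otimes g_{x_l+i}\,\mu_l(dx)\Big),
\]
where $\mu_l$ is a symmetric signed measure on $[0,1]^l$ that depends linearly on $P$.

For $P(x)=x^k$, the measure $\mu_l$ is a sum with positive weights over the loopless multigraphs with $k$ vertices, degrees at most $d$ and $(dk-l)/2$ edges. Each graph contributes a symmetrized image of the measure
\[
\prod_{\text{edges }\{\alpha,\beta\}}|x_\alpha-x_\beta|^{-D}\,dx\qquad\text{on }[0,1]^k .
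\]
Each variable occurs in at most $d$ factors. By Finner's generalized H\"older inequality \cite{Finner}, the mass of this measure is at most the product of the $L^d([0,1]^2)$ norms of the factors. These are finite because $dD<1$.

Let $a_l$ be the total signed mass of $\mu_l$. For $l\ge1$ and $|i-j|\ge2$,
\begin{align}
\E[U_{l,i}U_{l,j}]&=l!\iint\prod_{\alpha=1}^l|x_\alpha-y_\alpha+i-j|^{-D}\,\mu_l(dx)\mu_l(dy)\notag\\
&=l!\,a_l^2\,|i-j|^{-lD}+O\big(|i-j|^{-lD-1}\big).\label{eq:cov}
\end{align}

We can choose $P$ so that $a_l=0$ for $l<e$ and $a_e=1$.
\begin{itemize}
\item If $(d,e)=(q,2)$ with $q$ even, take a multiple of $x^2-\E\zeta_{q,0}^2$. Then $a_0=a_1=0$, and the graph with $q-1$ parallel edges gives $a_2\neq0$.
\item If $(d,e)=(q,1)$ with $q$ odd, take a multiple of $x^3$. Then $a_0=0$ by parity. The graph with edge multiplicities $\frac{q+1}2,\frac{q-1}2,\frac{q-1}2$ gives $a_1\neq0$.
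\item If $(d,e)=(r,q)$, the monomial $x^k$ has $a_{rk}=1$, and $a_l=0$ unless $l\in\{0,r,\dots,rk\}$. Solving a triangular system gives a suitable monic $P$ of degree $q/r$.
\end{itemize}

Formula \eqref{eq:cov} also applies to the chaos components of $P(\zeta_{d,i})-\zeta_{e,i}$. The component of order $0$ vanishes. Those of orders $1,\dots,e$ have zero mass, so their covariances are summable. Those of higher order have covariances $o(|i-j|^{-eD})$. Since $eD<1$,
\[
\E\Big[\Big(\sum_{0\le i<N}\big(P(\zeta_{d,i})-\zeta_{e,i}\big)\Big)^2\Big]=o(N^{2-eD}).
\]
Together with \eqref{eq:scale} and the $L^2$ continuity of $Z_e$, this gives the convergence in $L^2$. Hypercontractivity gives it in every $L^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hermite}]
Let $\mathcal T\subset[0,\infty)$ be a countable set containing the nonnegative rationals. Let $(Z'(t))_{t\in\mathcal T}$ have the same joint moments as $Z_q$. Lemma~\ref{lem:reproduce} provides polynomials $\Pi_{n,t}$ and $\Lambda_{n,t}$, each in finitely many values at rational times, such that in every $L^k$
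\[
\Pi_{n,t}(Z_q)\to Z_r(t),\qquad\Lambda_{n,t}(Z_r)\to Z_q(t).
\]

The quantity $\E[(\Pi_{n,t}(Z')-\Pi_{n',t}(Z'))^{2k}]$ depends only on the joint moments of $Z'$. Hence $\Pi_{n,t}(Z')$ is Cauchy in every $L^{2k}$. Call its limit $Y'(t)$. Passing to the limit, $(Z',Y')$ has the same joint moments as $(Z_q,Z_r)$.

The finite-dimensional laws of $Z_r$ have exponential moments, so $Y'$ has the law of $Z_r$. Moreover
\[
\E\big[(\Lambda_{n,t}(Y')-Z'(t))^2\big]=\E\big[(\Lambda_{n,t}(Z_r)-Z_q(t))^2\big]\longrightarrow0 .
\]
Thus $Z'$ has the law of $Z_q$ on $\mathcal T$. Since $\mathcal T$ may contain any given finite set, the first claim follows.

For the second claim, convergence of moments makes the sequence tight in $\R^{\mathcal T}$. By uniform integrability every subsequential limit has the joint moments of $Z_q$, and therefore its law.
\end{proof}

\end{document}
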